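\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\cplx}{\mathbb{C}}
\newcommand{\zahl}{\mathbb{Z}}
\newcommand{\bdy}{\partial D}
\newcommand{\Dc}{\overline{D}}
\newcommand{\OM}{\Omega}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\cls}{\mathcal{F}}
\newcommand{\wie}{\mathcal{W}}
\newcommand{\gr}{\varGamma}
\newcommand{\ann}{\mathscr{A}}
\newcommand{\diss}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zbar}{\overline{z}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Sharp extension theorems of Hartogs-Chirka type]{Sharp conditions on Fourier modes\\
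for Hartogs-Chirka extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be continuous on the closed unit disc $\Dc$, with $|F|<1$ on $\bdy$. Barrett and
Bharali showed that functions holomorphic near the union of the graph of $F$ and $\bdy\times D$
extend to the bidisc if the Fourier modes of $F$ obey a weighted $\ell^1$ bound on every circle
$|z|=r$. We show that a weaker, uniform bound suffices, and that no bound is needed for
$r<1/\sup|F|$. Both the norm and the range of radii are optimal. This settles their question
about the positive Fourier modes. The same theorem gives extension whenever $|zF(z)|\leq 1$, or
$F$ omits one value in $D$, or $\int_D|F_{\zbar}|^2\leq\pi$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

Our starting point is a theorem of Barrett and Bharali \cite{BB}, for which we need some notation.
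Write $D_r=\{|z|<r\}$ and $D=D_1$. Let $\cls$ be the class of all $F\in\smoo(\Dc;\cplx)$ with
$\sup_{\bdy}|F|<1$. For $F\in\cls$, let $\gr(F)$ be the graph of $F$ and let $A_n(r)$ be the
$n$th Fourier coefficient of $\theta\mapsto F(re^{i\theta})$. We say that $F$ has the
{\em extension property} if every function holomorphic on a neighbourhood of
$\gr(F)\cup(\bdy\times D)$ agrees, near $\bdy\times D$, with a function holomorphic on a
neighbourhood of $\Dc\times D$.
\medskip

\noindent{\bf Theorem (Barrett-Bharali).} {\em A function $F\in\cls$ has the extension property if}
\begin{equation}\label{E:BB}
\sum_{n\in\zahl}\frac{|A_n(r)|}{r^n} \ < \ 1\quad\forall r\in(0,1].
\end{equation}

Chirka \cite{Ch} had proved the extension property when $\sup_{\Dc}|F|<1$; see also \cite{CR}.
Some hypothesis is necessary, as Wermer's disc shows (Example \ref{Ex:one} below). Later work
of \v{C}erne and Flores \cite{CF} and of Gupta \cite{Gu} treats continuous multifunctions in place
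of $F$. For graphs leaving the bidisc, we know of no earlier weakening of \eqref{E:BB}.

Condition \eqref{E:BB} allows $F$ to be large, but it forces $|A_n(r)|<r^n$ for $n>0$. For this
reason it does not cover Chirka's theorem, and Barrett and Bharali ask whether the restriction that
it places on the positive modes as $r\to0^+$ is necessary. We have two aims:
\begin{enumerate}
\item[1)] to remove the hypothesis for small $r$ and weaken it for the remaining $r$, in a theorem
that contains both of the results above;
\item[2)] to show that what is left of the hypothesis cannot be relaxed.
\end{enumerate}

Consider the formal series
\[
F^{[r]} \ := \ \sum_{n\in\zahl}\frac{A_n(r)}{r^n}\,e^{in\theta}.
\]
The sum in \eqref{E:BB} is its norm $\|F^{[r]}\|_\wie$ in the Wiener algebra $\wie$ of $\bdy$.
Let $\|F^{[r]}\|_\infty$ be the $L^\infty$ norm of the function with this Fourier series, or
$+\infty$ if there is no such bounded function. Then $\|F^{[r]}\|_\infty\leq\|F^{[r]}\|_\wie$.

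\begin{theorem}\label{T:main}
Let $F\in\cls$ and $0<b\leq1$. Suppose that
\begin{equation}\label{E:sup}
\|F^{[r]}\|_\infty \ \leq \ 1\quad\forall r\in[b,1],
\end{equation}
and that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $|zF(z)|\leq1$ on $\Dc_b$;
\item[(b)] $F(\Dc_b)$ does not contain all of $D$;
\item[(c)] $F$ is of class $\smoo^1$ on $\Dc_b$, and $\int_{D_b}|F_{\zbar}|^2\,dx\,dy\leq\pi$.
\end{enumerate}
Then $F$ has the extension property. In particular, $F\in\cls$ has the extension property as soon
as $\|F^{[r]}\|_\infty\leq1$ for those $r\in(0,1]$ that satisfy $r\sup_{\Dc}|F|\geq1$.
\end{theorem}

The last sentence contains the theorems of Chirka and of Barrett and Bharali. When $b=1$,
condition \eqref{E:sup} holds automatically, so each of (a), (b), (c) is then sufficient by itself.
For example, Chirka's hypothesis $F(\Dc)\subset D$ can be replaced by $F(\Dc)\not\supset D$.

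The three cases have a common source. Let $P(z,w)$ be a polynomial with no zeros on
$\bdy\times\bdy$. Let $p$ and $q$ be the numbers of zeros in $D$, with multiplicity, of $P(\cdot,1)$
and $P(1,\cdot)$ respectively. We call $P$ a {\em barrier} if $p<q$.

\begin{theorem}\label{T:barrier}
Let $F\in\cls$, let $P$ be a barrier, and let $0\leq a\leq b\leq1$ with $b>0$. Suppose that:
\begin{enumerate}
\item[(i)] $A_n(r)=0$ whenever $n<0$ and $0<r\leq a$;
\item[(ii)] $F$ is holomorphic near each $z\in D$ with $a\leq|z|\leq b$ and $P(z,F(z))=0$
(for instance, there is no such $z$);
\item[(iii)] condition \eqref{E:sup} holds.
\end{enumerate}
Then $F$ has the extension property.
\end{theorem}

The choice $a=b=1$ recovers the second theorem of \cite{BB}, which says that functions with no
negative modes have the extension property.

That result and Theorem \ref{T:main} might suggest that the terms with $n\geq0$ can be deleted from
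\eqref{E:BB} at all radii. This is false, in the following strong sense.

\begin{theorem}\label{T:sharp}
Let $g$ be any Laurent polynomial with $\sup_{\bdy}|g|>1$. Let $0<r_1<r_2<1$ and $\eps>0$. There
exist $F\in\smoo^\infty(\Dc;\cplx)$, supported in $\{r_1<|z|<r_2\}$, and $\tau:(0,1]\to[0,1]$
such that
\[
\|F^{[r]}-\tau(r)g\|_\wie \ < \ \eps\quad\forall r\in(0,1],
\]
and such that $F$ does not have the extension property.
\end{theorem}

Take $g=(1+\eps)z^n$, for any $n\in\zahl$. The $n$th term in \eqref{E:BB} is then less than
$1+2\eps$, and the other terms add up to less than $\eps$. Hence the Barrett-Bharali theorem becomes
false if {\em a single} weight $r^{-n}$ is multiplied by a constant less than $1$, even on an
arbitrarily short interval of radii. More generally, we can say exactly which norms may replace
the one in \eqref{E:BB}.

\begin{corollary}\label{C:norm}
For a continuous seminorm $\|\cdot\|$ on $\wie$, the following are equivalent:
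\begin{enumerate}
\item[1)] every $F\in\cls$ with $F^{[r]}\in\wie$ and $\|F^{[r]}\|<1$ for all $r\in(0,1]$ has the
extension property;
\item[2)] $\|g\|\geq\sup_{\bdy}|g|$ for all $g\in\wie$.
\end{enumerate}
\end{corollary}

These statements concern the optimality of hypotheses; we do not characterize the individual
functions that have the extension property. Also, Theorem \ref{T:main} fails for maps into
$\cplx^m$, $m\geq2$, because Chirka's theorem already does \cite{Ro}.

To prove Theorem \ref{T:barrier}, we first use the discs and annuli of \cite{BB} to make the graph
holomorphic over $|z|<a$ and $|z|>b$. We then deform what remains, inside the envelope of
holomorphy, by solving a nonlinear $\overline\partial$-equation. This way of obtaining analytic
continuation is due to Ivashkovich and Shevchishin \cite{IS} and Chirka \cite{Ch}, and rests on
Gromov's method \cite{Gr}. Unlike Chirka, we keep the boundaries of the solutions on a torus, which
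avoids the Laurent decomposition and with it the bound $|F|<1$. The barrier keeps the winding numbers
of the solutions nonnegative. Sukhov and Tumanov \cite[\S3]{ST} control discs attached to a torus in
a similar way, by means of the line $w=0$. For $b=1$, case (a) is also related to the results on
embedded spheres in \cite{IS} and \cite{Ne}, which we do not use.

The deformation is carried out in \S\ref{S:lemmas}, and the theorems are proved in
\S\ref{S:proofs}. The examples in \S\ref{S:ex} show that (a), (b), (c), the inequality $p<q$ and the
radius $1/\sup|F|$ are all sharp, and they give the exact threshold for Wermer's disc.

\section{Preliminary lemmas}\label{S:lemmas}

Fix $F\in\cls$ and a connected open set $\OM\supset\gr(F)\cup(\bdy\times D)$. Let
$\Pi:X\to\cplx^2$ be the envelope of holomorphy of $\OM$; see \cite[\S5.4]{Ho}. Thus $X$ is a Stein
manifold containing $\OM$ as an open subset, $\Pi$ is a local biholomorphism equal to the identity
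on $\OM$, and every $f\in\hol(\OM)$ extends to $X$.

If $L\subset X$ is compact, so is its holomorphic hull $\widehat L$. There is also a $\delta(L)>0$
such that, for each $x\in L$, the local inverse of $\Pi$ taking $\Pi(x)$ to $x$ is defined on the
ball of radius $\delta(L)$ about $\Pi(x)$. For $|\eta|<\delta(L)$, we write $x+\eta$ for the image
of $\Pi(x)+(0,\eta)$ under this inverse.

A {\em lift} of $u\in\cls$ is a continuous map $\sigma:\Dc\to X$ such that
\[
\Pi(\sigma(z))=(z,u(z))\quad\forall z\in\Dc,\qquad\text{and}\qquad\sigma(\bdy)\subset\OM.
\]
A lift is holomorphic wherever $u$ is, and near $\bdy$ it equals the graph map
$z\mapsto(z,u(z))\in\OM$. If $\sigma(\Dc)\subset L$, $|v|<\delta(L)$ and $u+v\in\cls$, then
$\sigma+v$ is a lift of $u+v$; the boundary condition persists because $D$ is convex. For a lift
$\sigma$ and a compact set $L$, the maximum principle gives
\begin{equation}\label{E:max}
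\sigma(\bdy)\subset L\text{ and $\sigma$ is holomorphic on }\sigma^{-1}(X\setminus L)
\ \Longrightarrow \ \sigma(\Dc)\subset\widehat L.
\end{equation}

The first lemma is a form of the classical Hartogs lemma.

\begin{lemma}\label{L:hartogs}
Suppose that some $u\in\cls\cap\hol(D)$ has a lift $\sigma$. Then every $f\in\hol(\OM)$ agrees near
$\bdy\times D$ with a function holomorphic on a neighbourhood of $\Dc\times D$.
\end{lemma}
\begin{proof}
For $w\in D$ and an integer $j\geq0$, the function
\[
\phi(\lambda) \ = \ \int_{\bdy}f\big(z,u(z)+\lambda(w-u(z))\big)\,z^j\,dz
\]
is holomorphic near $[0,1]$. Each $\partial_w^kf$ extends to $X$, so by Cauchy's theorem
\[
\phi^{(k)}(0) \ = \ \int_{\bdy}(\partial_w^kf)(\sigma(z))\,(w-u(z))^kz^j\,dz \ = \ 0
\quad\forall k\geq0.
\]
Hence $\phi(1)=0$. The Laurent series of $f$ in $z$ along $\bdy\times D$ therefore has no negative
powers, and it defines the extension.
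\end{proof}

Next we adapt the discs and annuli of \cite{BB}. We work with $F$ itself rather than with a
trigonometric approximation, which might destroy hypothesis (ii).

\begin{lemma}\label{L:annuli}
Assume (i) and (iii) of Theorem \ref{T:barrier}. There are an integer $k\geq0$ and a function
$G\in\smoo(D;\cplx)$ such that:
\begin{enumerate}
\item[1)] $G=F$ where $a\leq|z|\leq b$, and $G$ is holomorphic on the rest of $D$;
\item[2)] for all $s<1$ close to $1$, the function $z\mapsto s^{k+1}G(sz)$ belongs to $\cls$ and has
a lift.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<r\leq a$, let $\diss_r$ be the Poisson extension of $F|_{\partial D_r}$ to $\Dc_r$, and put
$\diss_0(0)=F(0)$. By (i), $\diss_r$ is holomorphic on $D_r$. It is jointly continuous in $(r,z)$.

For $b\leq r<1$, put $\ann_r^+(z)=\sum_{n\geq0}A_n(r)r^{-n}z^n$. The coefficients are continuous in
$r$, and bounded by $1$ in view of \eqref{E:sup}. So $\ann_r^+(z)$ is jointly continuous on
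$[b,1)\times D$. On $\partial D_r$, the function $F-\ann_r^+$ has only negative modes. Its Poisson
extension $\ann_r^-$ to $\{|z|\geq r\}$ is jointly continuous, and equals
$\sum_{n<0}A_n(r)r^{-n}z^n$ for $|z|>r$. Thus $\ann_r:=\ann_r^++\ann_r^-$ is holomorphic on
$\{r<|z|<1\}$ and equals $F$ on $\partial D_r$. If $\mathsf P$ denotes the Poisson integral for $D$,
then
\[
\ann_r-\mathsf P\big[F^{[r]}\big] \ = \ \ann_r^--\mathsf P\big[\ann_r^-|_{\bdy}\big]
\ \longrightarrow \ 0\quad\text{as }|z|\to1.
\]
Therefore $\limsup_{|z|\to1}|\ann_r(z)|\leq1$.

For $t\in[0,1]$, set $a_t=ta$, $b_t=1-t(1-b)$, and define, for $z\in D$,
\[
G_t(z) \ := \ \begin{cases}
\diss_{a_t}(z), &|z|\leq a_t,\\
F(z), &a_t\leq|z|\leq b_t,\\
\ann_{b_t}(z), &b_t\leq|z|.
\end{cases}
\]
This function is continuous on $[0,1]\times D$, and $G_0=F$. The function $G:=G_1$ satisfies (1).
As $|F|<1$ near $\bdy$, we can choose $k$ with $|z^kF|\leq1$ on $\Dc$. The maximum principle then
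gives $|z^kG_t|\leq1$ on $D$. So the functions $u_t(z):=s^{k+1}G_t(sz)$ satisfy $|u_t|\leq s$ on
$\bdy$. For $s$ close to $1$, the compact set $L:=\gr(u_0)\cup(\bdy\times\Dc_s)$ lies in $\OM$.

Let $\sigma_0$ be the graph map of $u_0$. Suppose that it has been continued to a continuous family of
lifts $\sigma_t$ of $u_t$, $0\leq t\leq T$. If $a_T\leq|sz|\leq b_T$, then $u_t(z)$ is independent of
$t\in[0,T]$, and so $\sigma_T(z)=\sigma_0(z)\in L$. Near every other point, $u_T$ is holomorphic. By
\eqref{E:max}, $\sigma_T(\Dc)\subset\widehat L$. The formula $\sigma_t=\sigma_T+(u_t-u_T)$ now
continues the family for as long as $|u_t-u_T|<\delta(\widehat L)$. By uniform continuity, this covers
a step whose length does not depend on $T$. We reach $t=1$ in finitely many steps.
\end{proof}

Let $P$ be a polynomial. Call $u\in\cls$ {\em $P$-positive} if the function $z\mapsto P(z,u(z))$ has
no zeros on $\bdy$, and $u$ is holomorphic near each of its zeros. By the identity theorem the zeros
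are then finite in number, and each has positive index. Writing $\wind$ for the winding number about
$0$ along $\bdy$, we obtain
\begin{equation}\label{E:pos}
\wind P(z,u(z)) \ \geq \ 0\quad\text{for every $P$-positive $u$.}
\end{equation}

The next lemma moves the boundary of a graph onto the torus $T_\kappa:=\bdy\times\partial D_\kappa$.
The use of a high power of $z$ for such a purpose is standard; compare \cite{FG}.

\begin{lemma}\label{L:torus}
Let $u$ be $P$-positive and have a lift. Suppose that $\sup_{\bdy}|u|<\kappa<1$ and that $P$ has no
zeros on $T_\kappa$. Then there is a $P$-positive $u_1\in\smoo^\infty(\Dc;\cplx)$ which has a lift,
is holomorphic near $\bdy$, and satisfies $|u_1|=\kappa$ on $\bdy$.
\end{lemma}
\begin{proof}
Using a partition of unity, approximate $u$ uniformly by a smooth function that equals $u$ on a fixed
neighbourhood of the zeros of $P(z,u(z))$, and equals a Laurent polynomial $h$ near $\bdy$. A close
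enough approximation creates no new zeros and still satisfies the hypotheses. So we may assume that
$u$ has this form. Let $\sigma$ be its lift. Put $h^*(z)=\overline{h(1/\zbar)}$ and
\[
h_N \ := \ \kappa\,\frac{h+\kappa z^N}{\kappa+h^*z^N}.
\]
On $\bdy$ we have $h^*=\overline h$, hence $|h_N|=\kappa$.

Fix $\kappa'\in(\kappa,1)$. Recall that $|\alpha+\zeta|\leq|1+\overline\alpha\zeta|$ when
$|\alpha|<1$ and $|\zeta|\leq1$. It follows that on a thin collar $C=\{\rho\leq|z|\leq1\}$,
independent of $N$, we have $|h|,|h^*|<\kappa$, and $h_N$ is holomorphic with $|h_N|<\kappa'$. Take
$C$ so thin that, in addition, $C\times\Dc_{\kappa'}\subset\OM$, and on $C$ we have $u=h$,
$P(z,h(z))\neq0$, and $\sigma$ is the graph map.

Choose a smooth $\chi:C\to[0,1]$ equal to $0$ near $|z|=\rho$ and to $1$ near $\bdy$. Let
$u_1=h+\chi(h_N-h)$ on $C$, and $u_1=u$ elsewhere. A lift of $u_1$ is given by the graph map on $C$
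and by $\sigma$ elsewhere. On $\supp d\chi$ we have $h_N\to h$ uniformly, so $P(z,u_1(z))\neq0$
there for large $N$. On the rest of $C$, $u_1$ is holomorphic. Hence $u_1$ is $P$-positive.
\end{proof}

We shall need to take limits of graphs with boundary on $T_\kappa$. The convergence can fail at
finitely many boundary points, but the winding number cannot increase. This is a simple case of
Gromov compactness, which we prove directly.

\begin{lemma}\label{L:limit}
Let $u_j$ be holomorphic and uniformly bounded on $\{\rho<|z|<1\}$, and converge there locally
uniformly to $u$. Suppose that each $u_j$ is continuous up to $\bdy$, with $|u_j|=\kappa>0$ on $\bdy$
and $\wind u_j\leq N$. Then $u$ extends holomorphically across $\bdy$, with $|u|=\kappa$ on $\bdy$
and $\wind u\leq N$. Moreover, a subsequence converges to $u$ uniformly near each point of $\bdy$
outside a finite set.
\end{lemma}
\begin{proof}
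We may take $\kappa=1$ and $|u_j|\leq B$, where $B\geq1$. By reflection, $u_j$ is meromorphic on
$\{\rho<|z|<1/\rho\}$, and $|u_j|\geq1/B$ where $|z|\geq1$. Fix $\rho'\in(\rho,1)$ and let
$R=\{\rho'<|z|<1/\rho'\}$. Choose three distinct numbers $c$, with $|c|<1/B$, that are not values of
$u$ on $|z|=\rho'$. Let $m_c$ be the winding number of $u-c$ on that circle.

All zeros of $u_j-c$ in $R$ lie in $D$. For large $j$ their number is
$\wind u_j-m_c\leq N-m_c$. After passing to a subsequence, these zeros accumulate only on a finite set
$E$. By Montel's theorem, a further subsequence converges on $R\setminus E$, locally uniformly in the
spherical metric, to a meromorphic extension of $u$. By Hurwitz's theorem the extension omits the
three values $c$ on $R\setminus E$. By Picard's theorem it is therefore meromorphic on $R$. It has
modulus $1$ on $\bdy\setminus E$, hence on $\bdy$. Finally, Hurwitz's theorem shows that $u-c$ has
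at most $N-m_c$ zeros in $R\cap D$, which means that $\wind u\leq N$.
\end{proof}

We also use the solvability of the linear Riemann-Hilbert problem of nonnegative index; see
\cite[Ch.~IV]{Ve} or \cite[Theorem C.1.10]{MS}.
\smallskip

\noindent{\bf Fact.} {\em Let $\alpha,\beta\in\smoo^\infty(\Dc;\cplx)$, and let
$u:\bdy\to\cplx\setminus\{0\}$ be smooth with $\wind u\geq0$. Put
\[
Y_u \ := \ \{v\in W^{1,4}(D;\cplx) \ : \ \operatorname{Re}(\overline uv)=0\text{ on }\bdy\}.
\]
Then $v\mapsto v_{\zbar}+\alpha v+\beta\overline v$ maps $Y_u$ onto $L^4(D;\cplx)$ and has a
finite-dimensional kernel.}
\smallskip

The following lemma is the main step.

\begin{lemma}\label{L:key}
Let $P$ be a barrier. If some $P$-positive function has a lift, then some function in
$\cls\cap\hol(D)$ has a lift.
\end{lemma}
\begin{proof}
Take $\kappa<1$ so close to $1$ that $P\neq0$ on $\bdy\times\{\kappa\leq|w|\leq1\}$ and
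Lemma \ref{L:torus} applies. Let $u_1$ be given by that lemma, with lift $\sigma_1$. The support of
$(u_1)_{\zbar}$ lies in a disc $D_\rho$, $\rho<1$, and contains no zero of $P(z,u_1(z))$. For small
$\delta$, the map $(z,\eta)\mapsto\sigma_1(z)+\eta$ is a diffeomorphism of $D\times D_\delta$ onto an
open subset of $X$. Choose $\chi\in\smoo^\infty_c(D_\delta)$ with $\chi(0)=1$. Define
$\psi\in\smoo_c^\infty(X)$ by
\[
\psi(\sigma_1(z)+\eta) \ := \ \chi(\eta)\,(u_1)_{\zbar}(z)
\]
on that subset, and by $\psi=0$ elsewhere. If $\delta$ is small enough, $P\circ\Pi$ has no zeros on
$\supp\psi$.

A {\em solution at $t\in[0,1]$} will mean a function $u\in\cls$, together with a lift $\sigma$,
such that
\begin{equation}\label{E:dbar}
u_{\zbar} \ = \ t\,\psi\circ\sigma\ \text{ on $D$},\qquad |u|=\kappa\ \text{ on $\bdy$},
\end{equation}
the derivative being taken in the sense of distributions. Such a $u$ is smooth on $D$ by elliptic
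regularity. It is holomorphic for $|z|>\rho$, and so it extends across $\bdy$ by reflection.

By the choice of $\psi$, every solution is $P$-positive. The loop $(z,u(z))$, $z\in\bdy$, lies on
$T_\kappa$, and $P$ has winding numbers $p$ and $q$ along the two standard generators of this torus.
So \eqref{E:pos} reads $p+q\wind u\geq0$. Since $0\leq p<q$, we get $\wind u>-1$, that is,
\begin{equation}\label{E:wind}
\wind u \ \geq \ 0\quad\text{for every solution $u$.}
\end{equation}
Let $N=\wind u_1$, and let $I$ be the set of $t\in[0,1]$ at which there is a solution with
$\wind u\leq N$. Then $1\in I$. It suffices to prove that $I$ is open and closed in $[0,1]$, since a
solution at $t=0$ is holomorphic.
\smallskip

{\em $I$ is open.} Let $(u,\sigma)$ be a solution at $t_0$ with $\wind u\leq N$. Choose a smooth
function $\chi_1$ on $\Dc$, equal to $1$ on $\bdy$ and supported where $u\neq0$. For $v\in Y_u$, put
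\[
e(v) \ := \ v+\chi_1u\,\big(e^{v/u}-1-v/u\big).
\]
On $\bdy$ we have $u+e(v)=ue^{v/u}$, which has modulus $\kappa$. Since
$W^{1,4}(D)\subset\smoo(\Dc)$, the map
\[
\Phi(t,v) \ := \ (u+e(v))_{\zbar}-t\,\psi(\sigma+e(v))
\]
is of class $\smoo^1$ from a neighbourhood of $(t_0,0)$ in $\mathbb R\times Y_u$ to $L^4(D;\cplx)$.
It vanishes at $(t_0,0)$, and its derivative in $v$ there is
\[
v \ \longmapsto \ v_{\zbar}-t_0(\psi_w\circ\sigma)\,v-t_0(\psi_{\overline w}\circ\sigma)\,\overline v.
\]
By \eqref{E:wind} and the Fact, this operator has a bounded right inverse. The implicit function
theorem gives a small $v$ with $\Phi(t,v)=0$ for each $t$ near $t_0$. Then $u+e(v)$, with the lift
$\sigma+e(v)$, is a solution at $t$ with the same winding number as $u$.
\smallskip

{\em $I$ is closed.} Let $(u^j,\sigma^j)$ be solutions at $t_j\to t$, with $\wind u^j\leq N$. By
\eqref{E:max}, all the $\sigma^j$ take values in the compact set $\widehat L$, where
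$L=\supp\psi\cup T_\kappa$. Thus $u^j$ and $u^j_{\zbar}$ are uniformly bounded. By the Cauchy-Pompeiu
formula the $u^j$, and hence the $\sigma^j$, are locally equicontinuous on $D$. After passing to a
subsequence, $\sigma^j\to\sigma$ and $u^j\to u$ locally uniformly on $D$, and
$u_{\zbar}=t\,\psi\circ\sigma$. By Lemma \ref{L:limit}, $u$ extends continuously to $\Dc$, with
$|u|=\kappa$ on $\bdy$ and $\wind u\leq N$.

It remains to check that $\sigma$ lies on the correct sheet near $\bdy$. Pass to the subsequence of
Lemma \ref{L:limit}, and pick $z_0\in\bdy$ near which it converges uniformly. Over a small connected
neighbourhood $U$ of $z_0$ in $\Dc$, the graphs of the $u^j$ lie in a compact subset of $\OM$ for
large $j$. The lift $\sigma^j$ agrees with the graph map of $u^j$ at $z_0$, hence on $U$, by
uniqueness of lifting. So $\sigma$ agrees with the graph map of $u$ on $U\cap D$. The graph of $u$
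over a thin collar $\{\rho'<|z|<1\}$ lies in $\OM$, and the collar is connected. The two maps
therefore agree on the whole collar. Thus $\sigma$ extends to a lift of $u$, and $t\in I$.
\end{proof}

The last lemma, which is independent of the others, is the source of our counterexamples. We write
$\Log$ for the principal logarithm.

\begin{lemma}\label{L:log}
Let $F\in\cls$, let $k\geq1$ be an integer, and let $|c|>1$. Suppose that $1-z^kF/c=e^\Lambda$, where
$\Lambda\in\smoo(\Dc;\cplx)$, $\Lambda(0)=0$, and
\[
\Lambda \ = \ \Log(1-z^kF/c)+2\pi im\quad\text{on $\bdy$}
\]
for some integer $m\neq0$. Then there is a function $f$, holomorphic near
$K:=\gr(F)\cup(\bdy\times\Dc)$, with $\int_{\bdy}f(z,0)\,dz\neq0$. In particular, $F$ does not have
the extension property.
\end{lemma}
\begin{proof}
Put $\ell=\Lambda(z)$ on $\gr(F)$, and $\ell=\Log(1-z^kw/c)+2\pi im$ on $\bdy\times\Dc$. This is a
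continuous logarithm of $1-z^kw/c$ on the compact set $K$. It therefore extends to a holomorphic
logarithm near $K$. The only point of $K$ with $z=0$ is $(0,F(0))$, and near that point $\ell$
vanishes on $\{z=0\}$. So $f:=\ell/z$ is holomorphic near $K$, and $f(z,0)=2\pi im/z$ on $\bdy$.
\end{proof}

\section{Proofs of the theorems}\label{S:proofs}

\begin{proof}[{\bf 3.1. The proof of Theorem \ref{T:barrier}}]
The set $\gr(F)\cup(\bdy\times D)$ is connected, so it suffices to consider a connected neighbourhood
$\OM$ of it. Let $G$ and $k$ be given by Lemma \ref{L:annuli}, and let $Z\subset D$ be the zero set of
$P(z,G(z))$. By (ii), $G$ is holomorphic near each point of $Z$; on the circles $|z|=a$ and $|z|=b$
this uses Morera's theorem. By the identity theorem, either $Z=D$ or $Z$ is discrete.

For $s<1$ close to $1$, the function $u(z):=s^{k+1}G(sz)$ has a lift. If $Z=D$, then $u$ is
holomorphic and Lemma \ref{L:hartogs} applies. Otherwise, choose $s$ so that
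$Z\cap\partial D_s=\emptyset$, and so close to $1$ that
\[
P_s(z,w) \ := \ P(sz,s^{-k-1}w)
\]
is still a barrier. Since $P_s(z,u(z))=P(sz,G(sz))$, the function $u$ is $P_s$-positive. Lemmas
\ref{L:key} and \ref{L:hartogs} finish the proof.
\end{proof}

\begin{proof}[{\bf 3.2. The proof of Theorem \ref{T:main}}]
The extension property passes to uniform limits within $\cls$, because a neighbourhood of $\gr(F)$
contains all nearby graphs. We apply Theorem \ref{T:barrier} with $a=0$.

In case (a), it is enough to treat $\lambda F$ for $0<\lambda<1$. If $q$ is large, then
\[
|z^{q-1}(\lambda F)^q| \ \leq \ \lambda^q\sup_{\Dc}|F| \ < \ \tfrac12\quad\text{on $\Dc_b$.}
\]
So (ii) holds for $\lambda F$ and $P=z^{q-1}w^q-\frac12$. This is a barrier, since $p=q-1$.

In case (b), take $P=w-w_0$, where $w_0\in D\setminus F(\Dc_b)$. Here $p=0$ and $q=1$.

In case (c), replacing $F$ by $\lambda F$ lets us assume that the integral is less than $\pi$. Let
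$J=|F_z|^2-|F_{\zbar}|^2$ be the Jacobian of $F$. By the area formula, the image of
$D_b\cap\{J\leq0\}$ has area at most $\int_{D_b}|F_{\zbar}|^2<\pi$. The set $F(\partial D_b)$ has
area zero. Choose $w_0\in D$ outside both images. Then $w_0$ has finitely many preimages $z_j$ in
$\Dc_b$. They lie in $D_b$, and $|F_{\zbar}(z_j)|<|F_z(z_j)|$. On a punctured neighbourhood of $z_j$
we can therefore write
\[
F-w_0 \ = \ (z-z_j)e^{g_j},
\]
with $g_j$ continuous and bounded. Multiply each $g_j$ by a cut-off function that vanishes near $z_j$
and equals $1$ outside a small disc about $z_j$. This gives arbitrarily close uniform approximations
of $F$ that are unchanged for $|z|\geq b$, have the same $w_0$-points, and are holomorphic near each
$z_j$. Theorem \ref{T:barrier} applies to them with $P=w-w_0$.

The last assertion is case (a), with $b=1$ if $\sup|F|\leq1$ and $b=1/\sup|F|$ otherwise.
\end{proof}

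\begin{proof}[{\bf 3.3. The proof of Theorem \ref{T:sharp}}]
Choose $k\geq1$ so large that $Q:=z^kg$ is a polynomial and $|Q|<1$ on $\Dc_{r_2}$. Since
$\sup_{\bdy}|Q|>1$, there is a $z_1\in D$ such that $c:=Q(z_1)$ satisfies $|c|>1$. Necessarily
$|z_1|>r_2$. We shall carry the zero $z_1$ of $c-Q$ once around the origin, while hardly changing the
values of this function on $\bdy$.

Let $S(x)=\sum_{j=1}^Nx^j/j$, and let $E_N(x)=(1-x)e^{S(x)}$ be the Weierstrass elementary factor. For
$t\in[0,2\pi]$, define
\[
R_t(z) \ := \ \frac{E_N(e^{it}z_1/z)}{E_N(z_1/z)},\qquad
h_t \ := \ z^{-k}\big(c-(c-Q)R_t\big).
\]
The only possible pole of $R_t$ in $\cplx\setminus\{0\}$ is a simple one at $z_1$, where $c-Q$
vanishes. So $h_t$ is holomorphic on $\cplx\setminus\{0\}$. Also $R_0=R_{2\pi}=1$, so
$h_0=h_{2\pi}=g$.

As $N\to\infty$, $E_N\to1$ locally uniformly on $D$. Hence $h_t\to g$ uniformly on a fixed annulus
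around $\bdy$, and uniformly in $t$. By the Cauchy estimates we can fix $N$ such that
\begin{equation}\label{E:close}
\|h_t-g\|_\wie \ < \ \eps\quad\forall t\in[0,2\pi].
\end{equation}

Let $r_1<r_1'<r_2'<r_2$. Choose a smooth $\tau:[0,1]\to[0,1]$, supported in $(r_1,r_2)$ and equal to
$1$ on $[r_1',r_2']$. Choose a smooth $t:[0,1]\to[0,2\pi]$, equal to $0$ on $[0,r_1']$ and to $2\pi$
on $[r_2',1]$. Put
\[
F(z) \ := \ \tau(|z|)\,h_{t(|z|)}(z),
\]
with $F(0)=0$. This function is smooth and has the required support. As
$F^{[r]}=\tau(r)h_{t(r)}|_{\bdy}$, the required estimate follows from \eqref{E:close}.

Abbreviate $\tau=\tau(|z|)$ and $t=t(|z|)$. At each radius, either $\tau=1$ or $R_t\equiv1$.
Consequently, for $r_1\leq|z|\leq r_2$,
\[
1-\frac{z^kF}{c} \ = \ \Big(1-\frac{\tau Q}{c}\Big)R_t \ = \
\Big(1-\frac{\tau Q}{c}\Big)\,e^{it}\,\frac{1-e^{-it}z/z_1}{1-z/z_1}\,
e^{S(e^{it}z_1/z)-S(z_1/z)}.
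\]
Since $|\tau Q/c|<1$ and $|z/z_1|<1$ there, this has the continuous logarithm
\begin{align*}
\Lambda \ := \ it&+\Log\Big(1-\frac{\tau Q}{c}\Big)+\Log\Big(1-\frac{e^{-it}z}{z_1}\Big)
-\Log\Big(1-\frac z{z_1}\Big)\\
&+S\Big(\frac{e^{it}z_1}{z}\Big)-S\Big(\frac{z_1}{z}\Big).
\end{align*}
We have $\Lambda=0$ on $|z|=r_1$ and $\Lambda=2\pi i$ on $|z|=r_2$. Extend $\Lambda$ to $\Dc$ by these
constants. Lemma \ref{L:log} then applies with $m=1$.
\end{proof}

\begin{proof}[{\bf 3.4. The proof of Corollary \ref{C:norm}}]
Theorem \ref{T:main} shows that (2) implies (1). Suppose that (2) fails. Laurent polynomials are dense
in $\wie$, so after scaling there is one with $\|g\|<1<\sup_{\bdy}|g|$. Choose $C$ with
$\|\cdot\|\leq C\|\cdot\|_\wie$. The function $F$ of Theorem \ref{T:sharp} satisfies
$\|F^{[r]}\|\leq\|g\|+C\eps<1$ for all $r$ when $\eps$ is small. So (1) fails.
\end{proof}

\section{Examples}\label{S:ex}

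We test in turn the constants in Theorem \ref{T:main}, the range of radii, and the order in which its
hypotheses are imposed.

\begin{example}\label{Ex:one}
Functions with one Fourier mode, including Wermer's disc.
\end{example}

Let $F(z)=\gamma(|z|)/z$ belong to $\cls$, where $\gamma:[0,1]\to\cplx$ is a path starting at $0$. If
$|\gamma|\leq1$, then $F$ has the extension property. On the other hand, close up $\gamma$ by the
segment from $\gamma(1)$ to $0$. If the resulting loop avoids some point $c\notin\Dc$ and has nonzero
winding number about it, then Lemma \ref{L:log} applies with $k=1$, and the property fails.

{\em Wermer's disc} \cite{HW}. For $\mu>0$, let
$F=\mu\,\zbar\{(1-|z|^4)+i(1-|z|^2)\}$. Then
\[
\gamma(r) \ = \ \mu\,r^2(1-r^2)(1+r^2+i).
\]
The argument of $\gamma(r)$ is strictly decreasing on $(0,1)$, with values in $(0,\pi/4)$. So $\gamma$
is a Jordan curve, and it encloses $s\gamma(r)$ for all $r,s\in(0,1)$. Therefore $F$ has the
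extension property {\em if and only if} $\max|\gamma|\leq1$. The critical value is
$\mu\approx2.19$. In \cite{BB}, failure is shown for sufficiently large $\mu$.

{\em The constants in Theorem \ref{T:main}.} Take a smooth $\gamma$ with $\gamma(r)=r^2$ for
$r\leq1-\eps$. On $[1-\eps,1]$, let $\gamma$ run once around $1+\eps$ and return to $D$, with
$|\gamma'|$ bounded independently of $\eps$. Then $F$ is smooth and lacks the extension property.
Since $|F_{\zbar}|=|\gamma'(|z|)|/(2|z|)$, we have
\[
\sup_{\Dc}|F| \ \leq \ 1+O(\eps),\qquad\int_D|F_{\zbar}|^2\,dx\,dy \ = \ \pi+O(\eps).
\]
So the constants $1$ in (a) and $\pi$ in (c) cannot be increased, and $D$ cannot be replaced by a
larger disc in (b).

{\em The inequality $p<q$.} Let $P=z^pw^q-\frac12$ with $p\geq q\geq1$. Take a smooth loop $\gamma$
in $D_3$, supported in $(0,\eps)$, that runs once around $2$ and avoids the $q$th roots of $\frac12$.
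For small $\eps$, the function $P(z,F)=z^{p-q}\gamma^q-\frac12$ has no zeros on $\Dc$. Yet $F$ lacks
the extension property.

\begin{example}\label{Ex:radius}
Let $0<\rho<1$ and $\eps>0$. There is a smooth $F\in\cls$ without the extension property, supported
in $\{\rho-\eps<|z|<\rho+\eps\}$, such that
\[
\sup_{\Dc}|zF|<1+\eps\qquad\text{and}\qquad\sum_{n\in\zahl}|A_n(r)|\,r^{|n|}<\eps
\quad\forall r\in(0,1].
\]
\end{example}

Choose $\gamma\in\smoo^\infty(\mathbb R;D_{1+\eps})$, supported in $(-1,1)$, that runs once around
$1+\eps/2$. Fix $\delta>0$ with $2\delta<\min(\eps,\rho,1-\rho)$. For $0<\eta<\delta$, put
\[
F(z) \ := \ \frac1z\,\gamma\Big(\frac{|z-\delta|-\rho}{\eta}\Big).
\]
Lemma \ref{L:log} applies with $k=1$. The support of $F$ lies in a thin annulus centred at $\delta$.
It meets the circle $z=re^{i\theta}$ only if $|r-\rho|<2\delta$, and then only where $\cos\theta$
lies in an interval of length $2\rho\eta/(r\delta)$. Hence $A_n(r)=O(\sqrt\eta)$, uniformly in $n$
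and $r$. Since $\rho+2\delta<1$, the claim follows for small $\eta$.

Thus, in the last sentence of Theorem \ref{T:main}, the condition $r\sup|F|\geq1$ cannot be replaced
by $r\sup|F|\geq C$ for any $C>1$. This remains so even if the negative modes are required to make an
arbitrarily small contribution to \eqref{E:BB} at every radius.

\begin{example}\label{Ex:order}
There is a smooth $F\in\cls$ without the extension property such that, for each $r\in(0,1]$, either
$\sup_{|z|=r}|zF|<1$ or $\|F^{[r]}\|_\wie<1$.
\end{example}

Let $H$ be the function constructed in \S3.3 for $g=2\pi i$, $r_1=1/10$, $r_2=1/5$ and $\eps=1/3$.
Let $f$ be the function that Lemma \ref{L:log} provides for $H$. Put $F:=2(1-e^H)$, which vanishes
for $|z|\geq1/5$. On each circle $|z|=r$ there are two possibilities. If $H$ is the constant
$2\pi i\tau(r)$, then $|zF|\leq4/5$. Otherwise $H=h_{t(r)}$, and \eqref{E:close} gives
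$\|F^{[r]}\|_\wie\leq2(e^{1/3}-1)<1$.

Near $\gr(F)\cup(\bdy\times\Dc)$ there is a holomorphic logarithm $\omega$ of $1-w/2$ that equals
$H(z)$ on $\gr(F)$ and is principal on $\bdy\times\Dc$. On the latter set $|\omega|\leq\log2<1$. So
$f(z,\omega(z,w))$ is holomorphic near $\gr(F)\cup(\bdy\times\Dc)$. It equals $f(z,0)$ on
$\bdy\times\{0\}$, and therefore does not extend to the bidisc.

Hence the two hypotheses of Theorem \ref{T:main}(a) cannot be chosen independently on each circle.

\begin{thebibliography}{99}

\bibitem{BB}
D.E. Barrett and G. Bharali, {\em The role of Fourier modes in extension theorems of Hartogs-Chirka
type}, Math. Z. {\bf 249} (2005), 883-901.

\bibitem{CF}
M. \v{C}erne and M. Flores, {\em Hartogs type extension theorems}, arXiv:math/0210200; see also
{\em Some remarks on Hartogs' extension lemma}, Proc. Amer. Math. Soc. {\bf 138} (2010), 3603-3608.

\bibitem{Ch}
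E.M. Chirka, {\em The generalized Hartogs lemma and the nonlinear $\overline\partial$-equation},
Complex Analysis in Modern Mathematics (in Russian), FAZIS, Moscow, 2001, pp. 19-31.

\bibitem{CR}
E.M. Chirka and J.-P. Rosay, {\em Remarks on the proof of a generalized Hartogs lemma},
Ann. Polon. Math. {\bf 70} (1998), 43-47.

\bibitem{FG}
F. Forstneri\v{c} and J. Globevnik, {\em Discs in pseudoconvex domains}, Comment. Math. Helv.
{\bf 67} (1992), 129-145.

\bibitem{Gr}
M. Gromov, {\em Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. {\bf 82} (1985),
307-347.

\bibitem{Gu}
P. Gupta, {\em Two extension theorems of Hartogs-Chirka type involving continuous multifunctions},
Michigan Math. J. {\bf 60} (2011), no. 3.

\bibitem{Ho}
L. H\"ormander, {\em An Introduction to Complex Analysis in Several Variables}, 3rd ed.,
North-Holland, Amsterdam, 1990.

\bibitem{HW}
L. H\"ormander and J. Wermer, {\em Uniform approximation on compact sets in $\cplx^n$},
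Math. Scand. {\bf 23} (1968), 5-21.

\bibitem{IS}
S. Ivashkovich and V. Shevchishin, {\em Structure of the moduli space in a neighborhood of a
cusp-curve and meromorphic hulls}, Invent. Math. {\bf 136} (1999), 571-602.

\bibitem{MS}
D. McDuff and D. Salamon, {\em $J$-holomorphic Curves and Symplectic Topology}, Amer. Math. Soc.
Colloq. Publ. {\bf 52}, Providence, RI, 2004.

\bibitem{Ne}
S.Yu. Nemirovski, {\em Complex analysis and differential topology on complex surfaces}, Russian Math.
Surveys {\bf 54} (1999), 729-752.

\bibitem{Ro}
J.-P. Rosay, {\em A counterexample related to Hartogs' phenomenon (a question by E. Chirka)},
Michigan Math. J. {\bf 45} (1998), 529-535.

\bibitem{ST}
A. Sukhov and A. Tumanov, {\em Gluing complex discs to Lagrangian manifolds by Gromov's method},
arXiv:1210.5116.

\bibitem{Ve}
I.N. Vekua, {\em Generalized Analytic Functions}, Pergamon Press, Oxford, 1962.

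\end{thebibliography}
\end{document}
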